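\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\scP}{\mathscr P}
\newcommand{\scC}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\newcommand{\CK}{\mathit{CK}}
\newcommand{\Cl}{\mathit{Cl}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\OG}{OG}

\begin{document}
\title{Integral Pfaffian formula for $K$-theory of\\ orthogonal degeneracy loci}
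\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Pfaffian formula, without inverting $2$, for the $K$-theory classes of all vexillary degeneracy loci of types $B$ and $D$. It holds over any field and for any non-degenerate quadratic form with values in a line bundle. Among the oriented cohomology theories whose coefficient ring is a domain of characteristic zero, we determine those that admit a Pfaffian formula.
\end{abstract}

\section{Introduction}

The starting point of this paper is the Pfaffian formula of Hudson, Ikeda, Matsumura and Naruse \cite[Theorem 3.7]{HIMN2} for the degeneracy loci in a bundle of odd maximal orthogonal Grassmannians. It is an identity in connective $K$-theory with $2$ inverted. It has since been extended to non-maximal odd orthogonal Grassmann bundles \cite{HIMN1}, to the vexillary loci of types $B$ and $D$ by Anderson \cite{An}, and to algebraic cobordism, no longer as a single Pfaffian, by Hudson and Matsumura \cite{HM}. All these extensions invert $2$. Here we prove a Pfaffian formula with integer coefficients. It covers all vexillary loci of types $B$ and $D$ over any field, characteristic $2$ included. The quadratic form may take values in a line bundle, and it need not have a maximal isotropic subbundle, even Zariski locally.

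Like the papers above, we use Kazarian's resolution \cite{Ka}, in the vexillary form given by Anderson and Fulton \cite{AF1,AF2}. Each stage of this resolution is the intersection of two linear subbundles of a quadric bundle. In earlier work its class is obtained by dividing by a series with constant term $2$, after an Euler class correction in type $D$. This loses the $2$-torsion, which can be the whole class (Remark \ref{remcompare}). One cannot recover it by splitting the form, since pullback to an isotropic flag bundle may also kill $2$-torsion. We avoid the division. We take the intersection classes themselves as special classes, and show that they change by an integral rule when $V$ is replaced by $D^\perp/D$ (Lemma \ref{key}). This rule is the same in both types, and it is proved in the appendix.

The main theorem (Theorem \ref{main}) writes the class of a vexillary locus as one Pfaffian whose entries are quadratic in special classes and Segre classes. Some classes besides Chern classes are needed, as they already are in Pragacz's Giambelli formula \cite{Pr}. For Chow groups, classes built from linear subspaces of quadrics appear in \cite{EG,Vi,AF2}, and forms with values in a line bundle are studied in \cite{AF3}. In $K$-theory we compute the special classes from exterior powers and two spinor bundles (Theorem \ref{spinor}). The structure sheaf of the locus is thereby expressed through vector bundles, with no denominators (Corollary \ref{corK}). The method also removes the denominators for all non-maximal odd orthogonal Grassmann bundles, where the answer is a sum of Pfaffians (Theorem \ref{nonmax}).

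Our pushforward formula (Theorem \ref{push}) holds integrally in every oriented cohomology theory. For isotropic flags it includes the even orthogonal case, which was left open in \cite{HM}. One would like it to be a single Pfaffian in algebraic cobordism too. We show that this is false, whatever entries are allowed. If the coefficient ring is a domain of characteristic zero, a Pfaffian formula exists exactly when the formal group law belongs to a three-parameter family, which contains the laws of $K$-theory and of Ochanine's elliptic genus (Theorem \ref{converse}).

Two limitations should be noted. Beyond $K$-theory we compute the class of the resolution, as in \cite{HM}, because a singular locus need not have a fundamental class. Also, we do not treat coisotropic conditions in type $D$.

\section{Basics on oriented cohomology theories}

Varieties are quasiprojective over a field $\kk$ and need not be connected. Let $A^*$ be an oriented cohomology theory on smooth varieties \cite[Definition 1.1.2]{LM}, with coefficient ring $\Lambda$. We use the following standard consequences of the axioms, valid in any characteristic. Chern classes are nilpotent and obey the splitting principle. The zero scheme of a transversal section represents the top Chern class. The self-intersection formula holds, by deformation to the normal cone. Finally, by Jouanolou's trick and homotopy invariance, an identity compatible with pullbacks may be checked over an affine base.

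We write $u\oplus v$ for the formal group law, $\bar u$ for the formal inverse, and $u\ominus v=u\oplus\bar v$. Define power series $w,\omega,\eps$ with constant term $1$ by
\[
u\ominus v=(u-v)\,w(u,v),\qquad \omega(t)=w(t,t),\qquad \eps(t)=-t/\bar t .
\]

The main example is connective $K$-theory $\CK^*$, which is defined over any field \cite{Cai} (see also \cite[Appendix A]{An}). With the sign convention of \cite{HIMN2}, we have $\Lambda=\ZZ[\beta]$ and
\[
u\oplus v=u+v+\beta uv,\qquad w(u,v)=\frac1{1+\beta v},\qquad \eps(t)=1+\beta t .
\]
Setting $\beta=0$ gives the Chow ring, and $\beta=-1$ gives $K(X)$, with $c_1(M)=1-[M^\vee]$. An equidimensional closed subscheme $Z$ has a class $[Z]$, defined by $\calO_Z$. If $Z$ is the zero scheme of a regular section, this is the top Chern class. Pushforward is induced by $\sum(-1)^iR^if_*$. Hence $f_*[Z']=[Z]$ if $f:Z'\to Z$ is projective and birational with $Rf_*\calO_{Z'}=\calO_Z$.

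For a vector bundle $G$ on $X$ with Chern roots $x_i$, put
\[
\chi(G;t)=\prod_i(t\oplus x_i)\in A^*(X)[[t]].
\]
This is a power of $t$ modulo a nilpotent ideal, so it is invertible in the ring $A^*(X)((t))$ of Laurent series. We write $\Res$ for the coefficient of $t^{-1}$. Projective bundles parametrize lines, and $h=c_1(\calO(1))$. The next formula is due to Quillen \cite{Qu}. We recall an argument that works over any field.

\begin{lem}\label{quillen}
For $p:\PP(F)\to X$ and $g\in A^*(X)[[t]]$, we have $p_*g(h)=\Res\dfrac{g(t)\omega(t)}{\chi(F;t)}$.
\end{lem}
\begin{proof}
We may assume that $F$ is the sum of the tautological line bundles on a product of projective spaces, and pass to the limit ring $\Lambda[[x_1,\dots,x_f]]$. Both sides vanish on multiples of $\chi(F;t)$. Both take the value $1$ on $\prod_{j\ne i}(t\oplus x_j)$, which gives the class of a section of $p$. These elements span the quotient by $\chi(F;t)$ once the non-zero-divisors $\bar x_i-\bar x_j$ are inverted.
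\end{proof}

In $\CK^*$, for $F$ of rank $f$, we obtain
\begin{equation}\label{one}
p_*(h^{f-1})=1 .
\end{equation}
Indeed, the integrand is rational, and its only pole other than the $\bar x_i$ is $t=-1/\beta$, with residue $-1$.

\section{Orthogonal degeneracy loci of types $B$ and $D$}

We define the loci and resolve them by a tower of intersections in quadric bundles. We then introduce the special classes and compute the pushforward along the tower. Schur's identity turns the result into a Pfaffian (Theorem \ref{main}).

\subsection{Degeneracy loci}

Let $X$ be a smooth variety, $V$ a vector bundle of rank $N\geq 2$, and $q:V\to L$ a quadratic form with values in a line bundle. Put $\ell=c_1(L)$. We assume that $q$ is non-degenerate, meaning that the quadric $Q(V)\subset\PP(V)$ is smooth of relative dimension $N-2$ over $X$. A subbundle $D$ is isotropic if $q|_D=0$. In that case the polar form gives $V/D^\perp\cong D^\vee\otimes L$, and the form on $V'=D^\perp/D$ is again non-degenerate. Over an affine base there is a decomposition
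\begin{equation}\label{split}
V\cong (D\oplus D^*)\perp V',\qquad D^*\cong D^\vee\otimes L\ \text{ isotropic}.
\end{equation}

Fix integers $e_1\le\dots\le e_r$ and $f_1\le\dots\le f_r$ with $j\le e_j,f_j\le N/2$, and put
\[
m_j=\#\{i>j\mid (e_i,f_i)=(e_j,f_j)\},\qquad \lambda_j=N-e_j-f_j+m_j .
\]
These ranks are called \emph{vexillary} if $\lambda_1>\dots>\lambda_r$. This is the condition on triples in \cite{AF1,An}, written with one entry for each row of $\lambda$.

Fix isotropic subbundles $F_1\subset\dots\subset F_r$ of ranks $f_j$. Let $\calX\to X$ be the bundle of isotropic flags $E_1\subset\dots\subset E_r$ of ranks $e_j$. If $\lambda_r=0$, we replace $\calX$ by the open and closed subset on which $\dim(E_r\cap F_r)\equiv r \pmod 2$. The degeneracy locus is the reduced subscheme
\[
X_\lambda=\{\dim(E_j\cap F_j)\ge j\ \text{ for } j=1,\dots,r\}\subset\calX .
\]
The loci of \cite{HIMN2} are those with $\kk=\mathbb C$, $L=\calO$, $N=2n+1$, $e_j=n$ and $f_j=n+1-\lambda_j$.

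\subsection{Resolution of singularities}

Let $Y_j\to\calX$ be the scheme of flags $D_1\subset\dots\subset D_j$, where $D_i$ has rank $i$ and lies in both $E_i$ and $F_i$. Put $Y_0=\calX$, $D_0=0$ and $\tau_j=c_1((D_j/D_{j-1})^\vee)$. Let $\pi:Y_r\to\calX$ be the projection.

\begin{lem}\label{tower}
$Y_j$ is smooth. It is the transversal intersection of $\PP(E_j/D_{j-1})$ and $\PP(F_j/D_{j-1})$ in the quadric bundle $Q(D_{j-1}^\perp/D_{j-1})$ over $Y_{j-1}$.
\end{lem}
\begin{proof}
Let $I\to X$ be the bundle of isotropic flags $D_1\subset\dots\subset D_j$. The conditions $D_i\subset F_i$ define a smooth subvariety $J\subset I$ of codimension $\sum_{i\le j}(N-i-f_i)$. Let $I'$ be the scheme of pairs $(D_\bullet,E_\bullet)$ with $D_i\subset E_i$. It has relative dimension $\sum_{i\le j}(e_i-i)$ over $\calX$. It is also smooth over $I$: one chooses $E_r/D_j$ in an isotropic Grassmannian of $D_j^\perp/D_j$, and then $E_{r-1},\dots,E_1$ in ordinary Grassmannians. As $Y_j$ is the preimage of $J$ in $I'$, it is smooth, and $\dim Y_j=\dim Y_{j-1}-(N-e_j-f_j)$. By definition $Y_j$ is the scheme-theoretic intersection in the statement. Being smooth of the expected dimension, this intersection is transversal.
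\end{proof}

\begin{lem}\label{resol}
If the ranks are vexillary, then $X_\lambda$ is Cohen--Macaulay of codimension $|\lambda|$, and
\[
[X_\lambda]=\pi_*(\tau_1^{m_1}\cdots\tau_r^{m_r})\quad\text{in }\CK^*(\calX).
\]
\end{lem}
\begin{proof}
Define $\pi':Y'\to\calX$ like $Y_r$, but retaining only the $D_k$ with $m_k=0$. Its image is $X_\lambda$. The map $Y_r\to Y'$ is a tower of projective bundles $\PP(D_{j+m_j}/D_{j-1})$. So $Y'$ is smooth of dimension $\dim\calX-|\lambda|$, and by \eqref{one} the right hand side is $\pi'_*1$.

Suppose first that $X$ is a geometric point. As above, $Y'$ is built by choosing $D_\bullet$ in $F_\bullet$, then $E_r$, and then the smaller $E_k$. In particular, at most one component of $Y'$ lies over each component of $\calX$. We claim that at a general point $E_k\cap F_k=D_k$ for every retained $k$. For $k=r$ this holds because a general isotropic subspace $E_r/D_r$ of $D_r^\perp/D_r$ meets $F_r/D_r$ trivially; the parity convention is used here when $\lambda_r=0$. Let $k<k'$ be consecutive retained indices, and assume the claim for $k'$. Then $(E_{k'}\cap F_k)/D_k=(D_{k'}\cap F_k)/D_k$ has dimension
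\[
\max(0,\;k'-k-f_{k'}+f_k)\le e_{k'}-e_k ,
\]
where the inequality follows from $\lambda_k>\lambda_{k+1}$. A general subspace $E_k/D_k$ of codimension $e_{k'}-e_k$ in $E_{k'}/D_k$ therefore meets it trivially. This proves the claim, so $\pi'$ is birational onto $X_\lambda$.

Each component of $X_\lambda$ is stable under a Borel subgroup, hence is a Schubert variety. Schubert varieties are normal and Cohen--Macaulay, and have a resolution for which the higher direct images of $\calO$ vanish \cite[\S\S3.2, 3.4]{BK}. These higher direct images are independent of the resolution in every characteristic \cite[Theorem 1]{CR}. Thus $R\pi'_*\calO_{Y'}=\calO_{X_\lambda}$.

In general $(V,q,F_\bullet)$ becomes constant after a faithfully flat base change, and $R\pi'_*$ commutes with that base change. So the same conclusions hold over $X$, and $\pi'_*1=[X_\lambda]$.
\end{proof}

\subsection{Special classes}

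Let $E,F\subset V$ be nonzero isotropic subbundles of ranks $e,f$ over a smooth variety $X$, and let $\rho:Q(V)\to X$ be the projection.

\begin{defn}
For $g\in A^*(X)[[t]]$ and $g\in A^*(X)((t))$ respectively, put
\[
\scP^{E,F}(g)=\rho_*\bigl(g(h)\,[\PP(E)]\,[\PP(F)]\bigr),\qquad
\scC^{E,F}(g)=\Res\frac{g(t)\,\omega(t)\,\chi(V/E;t)}{\chi(F;t)} .
\]
We call $\scP^{E,F}(t^a)$, $a\ge0$, the \emph{special classes}.
\end{defn}

Both maps are $A^*(X)$-linear, vanish on multiples of a high power of $t$, and commute with pullback along any morphism of smooth varieties. In $\CK^*$, the class $\scC^{E,F}(t^b)$ is the relative Segre class $\mathscr S_{N-e-f+1+b}(F^\vee-(V/E)^\vee)$ of \cite{HIMN1,HIMN2}.

If $F'\subset F$ has corank one, then $\PP(F')$ is a divisor in $\PP(F)$, and so
\begin{equation}\label{corank}
\scP^{E,F'}(g)=\scP^{E,F}\bigl((t\oplus c_1(F/F'))\,g\bigr).
\end{equation}
Given a complete flag $F=F^{(0)}\supset F^{(1)}\supset\cdots$ with $y_i=c_1(F^{(i)}/F^{(i+1)})$, Newton interpolation then gives, in $\CK^*$,
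\[
\scP^{E,F}(t^a)=\sum_{i=0}^{\min(a,f-1)}\frac{\mathsf h_{a-i}(\bar y_0,\dots,\bar y_i)}{\prod_{j<i}(1+\beta y_j)}\;\scP^{E,F^{(i)}}(1),
\]
where $\mathsf h_k$ is the complete symmetric polynomial. If $E$ is tautological and $e+f<N$, then $\scP^{E,F^{(i)}}(1)$ is the class of $\{E\cap F^{(i)}\neq0\}$ by Lemma \ref{resol}. Thus our special classes are explicit integral combinations of the usual special Schubert classes.

Put
\[
d(s,t)=s\oplus t\oplus\ell,\qquad \delta(t)=d(t,t),\qquad H(s,t)=\frac{t\ominus s}{d(s,t)},\qquad \mu(s,t)=w(\delta(t),d(s,t)).
\]
The series $\mu$ is a unit. Since $t\ominus s=\delta(t)\ominus d(s,t)$, we have
\begin{equation}\label{decomp}
t\ominus s=(\delta-d)\mu,\qquad H=-\mu+\delta\,\frac{\mu}{d}.
\end{equation}

\begin{lem}\label{PC}
For every power series $g$ we have $\scP^{E,F}(\delta g)=\scC^{E,F}(g)$.
\end{lem}
\begin{proof}
The class of $\PP(E)$ in $\PP(V)$ is $\chi(V/E;h)$, and $Q(V)$ has normal bundle $\calO(2)\otimes L$. The self-intersection formula gives $\delta(h)[\PP(E)]=\chi(V/E;h)$ in $A^*(Q(V))$. Multiply by $g(h)[\PP(F)]$ and apply Lemma \ref{quillen}.
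\end{proof}

The next lemma takes the place of the division by $2$. It is proved in Section \ref{seckey}.

\begin{lem}\label{key}
Suppose that $e,f\geq2$ and that $D$ is a line subbundle of both $E$ and $F$. Put $u=c_1(D^\vee)$. Let $\scP,\scC$ be the maps attached to $E,F\subset V$, and $\scP',\scC'$ those attached to $E/D,F/D\subset D^\perp/D$. Then
\[
\scC'(g)=\scC\bigl(H(u,t)\,g\bigr),\qquad
\scP'(g)=\scC\Bigl(\frac{\mu(u,t)}{d(u,t)}\,g\Bigr)-\scP\bigl(\mu(u,t)\,g\bigr).
\]
\end{lem}

\subsection{Computing the pushforward}

Let $R=A^*(\calX)$, and write $\scP_j,\scC_j$ for the maps attached to $E_j,F_j$. We want to combine them into one map, sending $g+\delta g'$ to $\scP_j(g)+\scC_j(g')$. To make this well defined, we first replace $\ell$ by an indeterminate $z$ in $d,\delta,H,\mu$. Put $B_j=R[[z,t_1,\dots,t_j]]$, and abbreviate $d_{ij}=d(t_i,t_j)$, $H_{ij}=H(t_i,t_j)$, $\mu_{ij}=\mu(t_i,t_j)$ and $\delta_j=\delta(t_j)$.

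Letting $\scP_j$ act on the variable $t_j$ gives a $B_{j-1}$-linear map $B_j\to B_{j-1}$. Set
\[
\widetilde\scC_j(t_j^b)=\scC_j(t^b)\quad(b<0),\qquad
\widetilde\scC_j(t_j^b)=\scP_j(\delta_jt_j^b)\quad(b\ge0).
\]
These values vanish for large $b$. Applying $\widetilde\scC_j$ coefficientwise, we get a $B_{j-1}$-linear map
\[
\widetilde\scC_j:\ B_j':=B_j[d_{1j}^{-1},\dots,d_{j-1,j}^{-1}]\ \subset\ R((t_j))[[z,t_1,\dots,t_{j-1}]]\longrightarrow B_{j-1}.
\]
It satisfies $\widetilde\scC_j(g)=\scP_j(\delta_jg)$ for $g\in B_j$. By Lemma \ref{PC} it becomes $\scC_j$ at $z=\ell$.

Now let $\calM_j=B_j+\delta_jB_j'$. This is a ring, and by \eqref{decomp} it contains $H_{ij}$ for all $i<j$. Define
\[
\phi_j:\calM_j\to B_{j-1},\qquad \phi_j(g+\delta_jg')=\scP_j(g)+\widetilde\scC_j(g')\quad(g\in B_j,\ g'\in B'_j).
\]
This is well defined. Indeed, $\delta_j$ is a non-zero-divisor, and in $B_j/(\delta_j)\cong R[[t_1,\dots,t_j]]$ the element $d_{ij}$ becomes the non-zero-divisor $t_i\ominus t_j$. So $g+\delta_jg'=0$ forces $g'\in B_j$, and then $\scP_j(g)+\widetilde\scC_j(g')=\scP_j(g+\delta_jg')=0$.

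Let $\calN_j$ be the $B_j$-algebra generated by the fractions $H_{ab}$ with $a<b\le j$. Since $\phi_j$ is $B_{j-1}$-linear, it extends to the localization of $\calM_j$ at the $d_{ab}$ with $a<b<j$. As $\calN_j\subset\calN_{j-1}\calM_j$, we obtain an $\calN_{j-1}$-linear map $\phi_j:\calN_j\to\calN_{j-1}$. Finally, put
\[
\Phi:\calN_r\to R,\qquad \Phi(g)=\phi_1\cdots\phi_r(g)\big|_{z=\ell}.
\]

\begin{thm}\label{push}
In any oriented cohomology theory, for any ranks $e_j,f_j$ and any $g\in R[[t_1,\dots,t_r]]$, we have
\[
\pi_*\,g(\tau_1,\dots,\tau_r)=\Phi\Bigl(g\prod_{1\le i<j\le r}H_{ij}\Bigr).
\]
\end{thm}
\begin{proof}
Fix $j$, and let a vertical bar denote the substitution $z=\ell$, $t_i=\tau_i$ for $i<j$. For $0\le i<j$, let $\scP^{(i)},\scC^{(i)}$ be the maps attached to $E_j/D_i,F_j/D_i\subset D_i^\perp/D_i$ over $Y_{j-1}$. For $g\in B_j$ and $g'\in B_j'$, put
\[
\langle g,g'\rangle_i=\scP^{(i)}(g|)+\scC^{(i)}(g'|)\in A^*(Y_{j-1}).
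\]
By Lemma \ref{tower}, the pushforward of $(g|)(\tau_j)$ from $Y_j$ to $Y_{j-1}$ is $\langle g,0\rangle_{j-1}$. By Lemma \ref{key},
\[
\langle g,g'\rangle_i=\bigl\langle-\mu_{ij}g,\ \mu_{ij}g/d_{ij}+H_{ij}g'\bigr\rangle_{i-1}.
\]
By \eqref{decomp}, this change of the pair multiplies $g+\delta_jg'$ by $H_{ij}$. Moreover $\langle g,g'\rangle_0=\phi_j(g+\delta_jg')|$. Hence the pushforward equals $\phi_j(g\prod_{i<j}H_{ij})|$, and $\phi_j(g\prod_{i<j}H_{ij})$ lies in $B_{j-1}$. Apply this for $j=r,\dots,1$ and use the $\calN_{j-1}$-linearity of $\phi_j$.
\end{proof}

\subsection{Main theorem}

\begin{defn}
A formal group law is \emph{of Jacobi type} if it is obtained by change of coefficients from a law over a torsion-free ring $\Lambda_0$ whose exponential is $e^{\alpha x}\sigma(x)$, where $\sigma(x)=x+\cdots$ is odd,
\[
(\sigma')^2=1+a\sigma^2+b\sigma^4,\qquad\text{and}\qquad \alpha,a,b\in\Lambda_0\otimes\QQ .
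\]
\end{defn}

The law of $\CK^*$ has exponential $(e^{\beta x}-1)/\beta$, and corresponds to $(\alpha,a,b)=(\beta/2,\beta^2/4,0)$. The case $\alpha=0$ is Euler's law, which is the law of Ochanine's elliptic genus \cite{Oc}. The Pfaffians below have size $r$ if $r$ is even and $r+1$ if $r$ is odd.

\begin{thm}\label{jacobi}
Suppose that the law of $A^*$ is of Jacobi type. Let $p_1,\dots,p_r\in R[[t]]$ and put $g_j=p_j\eps^{j-r}$. Then
\[
\pi_*\prod_{j=1}^rp_j(\tau_j)=\eps(\ell)^{-\lfloor(r-1)^2/4\rfloor}\Pf(\widetilde M_{ij}),
\]
where $\widetilde M_{ij}=\phi_i\phi_j\bigl(g_i(t_i)g_j(t_j)\eps(t_i)H_{ij}\bigr)\big|_{z=\ell}$ for $i<j\le r$, and $\widetilde M_{i,r+1}=\scP_i(g_i)$.
\end{thm}
\begin{proof}
Put $\widetilde H_{ij}=\eps(t_i)H_{ij}$ for $i<j\le r$, and $\widetilde H_{i,r+1}=1$. We claim that
\begin{equation}\label{pfid}
\prod_{i<j\le r}\widetilde H_{ij}=\eps(z)^{-\lfloor(r-1)^2/4\rfloor}\Pf(\widetilde H_{ij}).
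\end{equation}
After clearing denominators this is an identity of power series, so we may work over $\Lambda_0\otimes\QQ$. Let $\log$ be the logarithm of the law, and put $y_i=\log t_i+\frac12\log z$. Then $\eps(t)=e^{2\alpha\log t}$. Euler's addition formula reads
\[
\sigma(y\pm x)=\frac{\sigma(y)\sigma'(x)\pm\sigma(x)\sigma'(y)}{1-b\,\sigma(x)^2\sigma(y)^2}.
\]
With $\theta=\sigma/\sigma'$, it gives
\[
\eps(z)^{1/2}\widetilde H_{ij}=\frac{\sigma(y_j-y_i)}{\sigma(y_j+y_i)}=\frac{\theta(y_j)-\theta(y_i)}{\theta(y_j)+\theta(y_i)}\qquad(i<j\le r).
\]
By Schur's identity \cite{Sch}, the product of these fractions equals their Pfaffian, bordered by $1$'s if $r$ is odd. Since $\binom r2-\lfloor r/2\rfloor=2\lfloor(r-1)^2/4\rfloor$, we obtain \eqref{pfid}. (For $\CK^*$ and $z=0$ this is the identity used in \cite{HIMN1,An}.)

Now $\prod p_j(t_j)\prod H_{ij}=\prod g_j(t_j)\prod\widetilde H_{ij}$. Substitute \eqref{pfid}, expand the Pfaffian, and apply Theorem \ref{push}. Each term is a product of factors in disjoint sets of the variables $t_j$. By $\calN_{j-1}$-linearity, $\phi_j$ acts only on the factor containing $t_j$. Hence $\Phi$ sends the term to the corresponding product of entries $\widetilde M_{ij}$.
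\end{proof}

For Euler's law we have $\eps=1$. Taking $p_j=1$, the theorem then says that the class of $Y_r$ is the Pfaffian of the classes of the two-row and one-row resolutions, exactly as in the Chow ring.

We return to $\CK^*$. Put $g_j(t)=t^{m_j}(1+\beta t)^{j-r}$, and for $i<j\le r$ expand in $R((t))[[s]]$:
\[
\frac{g_i(s)\,g_j(t)}{(1+\beta t)(s\oplus t\oplus\ell)}=\sum_{a\ge0,\ b\in\ZZ}\gamma^{ij}_{ab}\,s^at^b .
\]
As $\ell$ is nilpotent, the $\gamma^{ij}_{ab}$ are polynomials in $\beta$ and $\ell$ with integer coefficients.

\begin{thm}\label{main}
If the ranks are vexillary, then in $\CK^*(\calX)$ we have
\begin{equation}\label{mainformula}
[X_\lambda]=(1+\beta\ell)^{-\lfloor r^2/4\rfloor}\,\Pf(M_{ij}),
\end{equation}
where $M_{i,r+1}=\scP_i(g_i)$ and, for $i<j\le r$,
\[
M_{ij}=\sum_{a\ge0,\ b\in\ZZ}\gamma^{ij}_{ab}\,\scP_i(t^a)\,\scC_j(t^b)\;-\;\scP_i(g_i)\,\scP_j\Bigl(\frac{g_j}{1+\beta t}\Bigr).
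\]
Only finitely many terms of the sum are nonzero.
\end{thm}
\begin{proof}
Combine Lemma \ref{resol} with Theorem \ref{jacobi} for $p_j=t^{m_j}$. In $\CK^*$ we have $\mu_{ij}^{-1}=\eps(t_i)\eps(t_j)\eps(z)$, so \eqref{decomp} becomes
\[
\eps(t_i)H_{ij}=\frac{1}{(1+\beta z)(1+\beta t_j)}\Bigl(\frac{\delta_j}{d_{ij}}-1\Bigr).
\]
By the definition of $\phi_j$, it follows that $\widetilde M_{ij}=(1+\beta\ell)^{-1}M_{ij}$ for $j\le r$. Every term of the Pfaffian contains $\lfloor r/2\rfloor$ such entries, and $\lfloor(r-1)^2/4\rfloor+\lfloor r/2\rfloor=\lfloor r^2/4\rfloor$. Finally, $\scP_i(t^a)$ and $\scC_j(t^b)$ vanish for large $a$ and $b$, while for fixed $a$ we have $\gamma^{ij}_{ab}=0$ for $b\ll0$.
\end{proof}

\begin{cor}\label{corK}
Let $S$ be a Cohen--Macaulay quasiprojective scheme carrying a non-degenerate form $q:V\to L$ and isotropic flags $E_\bullet,F_\bullet$ of vexillary ranks, with the parity condition if $\lambda_r=0$. Give the degeneracy locus $S_\lambda$ the scheme structure pulled back from the relative Schubert variety, and suppose that it has pure codimension $|\lambda|$. Then the class of $\calO_{S_\lambda}$ in the Grothendieck ring of vector bundles on $S$ is given by \eqref{mainformula}, with $\beta=-1$ and with $\scP_j$ as in Theorem \ref{spinor}.
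\end{cor}
\begin{proof}
The bundles $V$ and $L$ are pulled back from a product of Grassmannians. The non-degenerate forms make up an open subset of a vector bundle over this product. Let $X$ be the bundle of flags $F_\bullet$ over that open set. It is smooth, and all the data are pulled back along a map $S\to\calX$. By Lemma \ref{resol}, $\calO_{X_\lambda}$ has a locally free resolution of length $|\lambda|$. Its pullback is exact off $S_\lambda$, so by the acyclicity lemma it resolves $\calO_{S_\lambda}$. Now pull back \eqref{mainformula}.
\end{proof}

\begin{rem}\label{remcompare}
In the setting of \cite{HIMN2}, with $2$ inverted, \cite[Lemma 4.1]{HIMN2} gives $\scP_j(g)=\scC_j(g/\delta)$. The class $\scC_j(t^a/\delta)$ is the one denoted there by $\scP^{(\lambda_j)}_{\lambda_j+a}$, and for even $r$ our matrix becomes the matrix of \cite[Theorem 3.7]{HIMN2}.

To see what is lost by inverting $2$, take line bundles $L_1,L_2,L_3$ with trivial squares, and put $F=L_1\oplus L_2$ and $V=(F\oplus F^\vee)\perp L_3$. The locus $X_{(2,1)}$ is the section of the maximal orthogonal Grassmann bundle given by $F$. Its Chow class restricts on that section to $(x_1+x_2)(x_1+x_3)(x_2+x_3)$, where $x_i=c_1(L_i)$. This class is killed by $2$, and it is nonzero on a sufficiently good approximation of the classifying space of $\boldsymbol\mu_2^3$.
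\end{rem}

\subsection{Non-maximal Grassmannians of type $B$}

Let $N=2n+1$. Fix a complete flag $G_1\subset\dots\subset G_N=V$ with $G_n$ isotropic and $G_{N-i}=G_i^\perp$ for $i\le n$. Let $\calX=\OG(e,V)$ be the bundle of isotropic subspaces $U$ of rank $e$. Its Schubert loci are
\[
X_{\mathbf p}=\{\dim(U\cap G_{p_j})\ge j\ \text{ for }j=1,\dots,e\},
\]
where $1\le p_1<\dots<p_e\le N$ and $p_i+p_j\ne N+1$ for all $i,j$. Let $r=\#\{j\mid p_j\le n\}$, and form $Y_r$ with $E_j=U$ and $F_j=G_{p_j}$. For $j>r$, put $k_j=\#\{i\mid p_i\le N-p_j\}\le r$.

\begin{thm}\label{nonmax}
Define $c_{\mathbf a}\in\CK^*(\calX)$, for $\mathbf a\in\ZZ_{\geq0}^r$, by
\[
\sum_{\mathbf a}c_{\mathbf a}\,t_1^{a_1}\cdots t_r^{a_r}
=\Res_{t_{r+1}}\cdots\Res_{t_e}\prod_{j=r+1}^e
\frac{\omega(t_j)\,\chi(V/G_{p_j};t_j)}{\chi(U;t_j)}\,
\frac{\prod_{i<j}(t_j\ominus t_i)}{\prod_{i\le k_j}(t_i\oplus t_j\oplus\ell)},
\]
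where the $j$-th factor is expanded in $R((t_j))[[t_1,\dots,t_{j-1}]]$. Then $[X_{\mathbf p}]=\sum_{\mathbf a}c_{\mathbf a}\Pf_{\mathbf a}$ in $\CK^*(\calX)$, where $\Pf_{\mathbf a}$ is the right hand side of \eqref{mainformula} with $m_j$ replaced by $a_j$.
\end{thm}
\begin{proof}
Consider the bundle of complete flags of $U/D_r$ over $Y_r$, and in it the subscheme $Z$ where $D_j\subset G_{p_j}$ for all $j$. For $j>r$, both $U$ and $G_{p_j}$ lie in $D_{k_j}^\perp$. So $Z$ is cut out successively by sections of the bundles $(D_j/D_{j-1})^\vee\otimes D_{k_j}^\perp/G_{p_j}$, and its expected relative dimension over $X$ is
\[
\sum_{j\le r}(p_j-j)+\sum_{j>r}(p_j+k_j-2j).
\]
As in Lemma \ref{resol}, we may study $Z$ over a geometric point. Choose a standard basis $v_1,\dots,v_N$ adapted to $G_\bullet$, and let $o$ be the flag $D_j=\langle v_{p_1},\dots,v_{p_j}\rangle$. The Bruhat order of type $B$ is induced from that of the symmetric group \cite[\S8.1]{BB}. Since $\mathbf p$ is increasing, it follows that $Z$ is set-theoretically the Schubert variety of $o$. In particular, $Z$ is irreducible.

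Near $o$, for $j>r$, the map $G_{p_j}\to(D_{j-1}/D_{k_j})^\vee\otimes L$ is onto. So $(D_{j-1}^\perp\cap G_{p_j})/D_{j-1}$ is a bundle of rank $p_j+k_j-2j+2$. The line $D_j/D_{j-1}$ runs over the quadric in this bundle. That quadric is smooth at $v_{p_j}$, because the fiber contains the vector $v_{N+1-p_j}$, which pairs nontrivially with $v_{p_j}$. Thus $Z$ is smooth of the expected dimension at $o$.

It follows that the sections are regular and that $Z$ is a generically reduced local complete intersection. Hence $Z$ is the reduced Schubert variety. It maps birationally onto $X_{\mathbf p}$, and the derived direct image of $\calO_Z$ is $\calO_{X_{\mathbf p}}$ \cite[\S3.3]{BK}. Therefore $[X_{\mathbf p}]$ is the pushforward of $\prod_{j>r}\chi(D_{k_j}^\perp/G_{p_j};\tau_j)$. By Lemma \ref{quillen}, the pushforward of this product to $Y_r$ is $\sum c_{\mathbf a}\tau_1^{a_1}\cdots\tau_r^{a_r}$. The proof of Theorem \ref{main} gives $\pi_*(\tau_1^{a_1}\cdots\tau_r^{a_r})=\Pf_{\mathbf a}$.
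\end{proof}

\section{Theories that admit a Pfaffian formula}

We show that the hypothesis of Theorem \ref{jacobi} is necessary, already over a point and for three rows. Let $\OG_n$ be the maximal orthogonal Grassmannian of the split form of rank $2n+1$, with a fixed complete isotropic flag. For a strict partition $\lambda$ with $\lambda_1\le n$, let $\kappa_\lambda=\pi_*1\in A^*(\OG_n)$, where $e_j=n$ and $f_j=n+1-\lambda_j$.

\begin{thm}\label{converse}
Suppose that $\Lambda$ is a domain of characteristic zero. The following are equivalent.
\begin{enumerate}
\item[(a)] The formal group law of $A^*$ is of Jacobi type.
\item[(b)] For every $n$ there are classes $M_{ij}(a,b)$ and $M_i(a)$ in $A^*(\OG_n)\otimes\QQ$ such that, for all $n\ge\lambda_1>\lambda_2>\lambda_3>0$,
\[
\kappa_\lambda=M_{12}(\lambda_1,\lambda_2)M_3(\lambda_3)-M_{13}(\lambda_1,\lambda_3)M_2(\lambda_2)+M_{23}(\lambda_2,\lambda_3)M_1(\lambda_1).
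\]
\end{enumerate}
In particular, {\rm(b)} fails in algebraic cobordism.
\end{thm}
\begin{proof}
Theorem \ref{jacobi} shows that (a) implies (b). The last assertion follows from the equivalence, since the Lazard ring is not generated rationally by three elements. Assume (b).

\emph{Step 1: restriction to a product of projective spaces.}
If $\lambda_j\ge2$, then $F_j$ has corank one in a constant isotropic space. So \eqref{corank} and Lemma \ref{PC} give $\scP_j(g)=\scC_j(g/\delta)$ rationally. Hence at $z=0$ we have $\phi_j(g)=\scC_j(g/\delta)$ on $\calM_j$.

Take $n=7(m+1)$, and write $V=\kk\oplus\bigoplus_{i=1}^7(V_i\oplus V_i^\vee)$ with $\dim V_i=m+1$. A line in each $V_i$, together with its annihilator in $V_i^\vee$, determines a maximal isotropic subspace. This defines a map $(\PP^m)^7\to\OG_n$. If $x_i$ are the hyperplane classes, then $\scC_j$ pulls back to
\[
g\mapsto\Res\bigl(g\,t^{\lambda_j}\Psi\,\omega\bigr),\qquad \Psi(t)=\prod_{i=1}^7\frac{t\oplus x_i}{t\ominus x_i}.
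\]
Regard the $x_i$ as indeterminates and evaluate Theorem \ref{push}, starting with the outermost residue, that in $t_1$. Its poles are at $t_1=x_i$. The factor $H(x_i,t)$ cancels the $i$-th factor of $\Psi(t)$, so the later residues have poles only at the remaining $x_j$. We find that for $\lambda_3\geq2$ the pullback of $\kappa_\lambda$ is the truncation of the power series
\[
\sum_{i,j,k=1}^7x_i^{\lambda_1}x_j^{\lambda_2}x_k^{\lambda_3}\,\nu_i\nu_j\nu_k\,T_{ijk},\qquad
\nu_i=\prod_{j\ne i}\frac{x_i\oplus x_j}{x_i\ominus x_j},\quad T_{ijk}=H_{ij}H_{ik}H_{jk}.
\]
For the rest of the proof $H_{ij}=(x_j\ominus x_i)/(x_j\oplus x_i)$, so that $H_{ii}=0$. This series is the universal Schur $P$-function of Nakagawa and Naruse (see \cite{NN}).

Let $\lambda_3,\lambda_2,\lambda_1$ range over $[2,8]$, $[9,15]$ and $[16,22]$ respectively. Then (b) holds modulo $(x_1^{m+1},\dots,x_7^{m+1})$ for all large $m$, with entries depending on $m$. Let $\mathbb F$ be a nonprincipal ultrapower of the fraction field of $\Lambda$, indexed by $m$. The sequences of coefficients of the entries define power series over $\mathbb F$ for which (b) holds exactly. Let $\KK$ be the fraction field of $\mathbb F[[x_1,\dots,x_7]]$. Inverting three Vandermonde matrices, we obtain vectors $a,b,c$ and matrices $A,B,C$ over $\KK$ with
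\begin{equation}\label{slice}
T_{ijk}=a_iA_{jk}+b_jB_{ik}+c_kC_{ij}\qquad(1\le i,j,k\le7).
\end{equation}

\emph{Step 2: the exponential factor.}
Every principal $4\times4$ minor of $(H_{ij})$ is nonzero, since its lowest order term is the square of Schur's Pfaffian. So the matrices obtained by fixing one index of $T$ have rank at least $4$. By \eqref{slice}, no $a_i$, $b_j$ or $c_k$ is zero, as otherwise such a matrix would have rank at most $2$.

The quotient $\psi_{ijk}=T_{ijk}/(a_ib_jc_k)$ is a sum of three functions, each depending on two indices, and it vanishes when two indices agree. Its alternating sum over $\{i,l\}\times\{j,l\}\times\{k,l\}$ is therefore zero, which reads
\begin{equation}\label{cocycle}
\psi_{ijk}=\psi_{ljk}+\psi_{ilk}+\psi_{ijl}.
\end{equation}
Taking $i=j$ and $j=k$ shows that $\psi$ is alternating. Since $H_{ij}/H_{ji}=-\eps(x_j\ominus x_i)$, this gives
\[
\eps(x_j\ominus x_i)=\frac{b_j/a_j}{b_i/a_i}=\frac{c_j/b_j}{c_i/b_i}.
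\]
Hence $\eps(x_3\ominus x_2)\eps(x_2\ominus x_1)=\eps(x_3\ominus x_1)$, that is, $\eps(u\oplus v)=\eps(u)\eps(v)$. So $\eps(t)=e^{2\alpha\log t}$ for some $\alpha\in\Lambda\otimes\QQ$. Equivalently, the exponential of the law is $e^{\alpha x}\sigma(x)$ with $\sigma$ odd. Moreover, $b_i/a_i$ and $c_i/b_i$ are proportional to $\eps(x_i)$.

\emph{Step 3: the differential equation.}
Put $y_i=\log x_i$, and
\[
S_{ij}=\eps(x_i)H_{ij}=\frac{\sigma(y_j-y_i)}{\sigma(y_j+y_i)},\qquad S_{ijk}=S_{ij}S_{ik}S_{jk}.
\]
Then $\psi_{ijk}$ is proportional to $S_{ijk}/(c_ic_jc_k)$, and \eqref{cocycle} says that $c\wedge S=0$ for the trivector $S=(S_{ijk})$. For example,
\begin{equation}\label{four}
c_4S_{123}=c_1S_{234}-c_2S_{134}+c_3S_{124}.
\end{equation}
Restrict the equations $c\wedge S=0$ to a set $I$ of five indices. Their solutions $c$ form a line, because a trivector with two independent linear factors is decomposable, and its contractions then have rank at most $2$. So for $i,j\in I$ the ratio $c_i/c_j$ involves only the variables indexed by $I$. In particular, $c_1/c_4$ is free of $y_2$, the ratio $c_2/c_4$ is free of $y_1$, and $c_3/c_4$ is free of both. None of them has a pole along $y_1+y_2=0$.

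Multiply \eqref{four} by $\sigma(y_1+y_2)/c_4$ and set $y_2=-y_1$. As $S_{1k}S_{2k}$ becomes $1$, we get $c_3=c_4$. By symmetry all the $c_i$ are equal. Setting $y_4=0$ in \eqref{four} now gives
\[
S_{12}S_{13}S_{23}=S_{12}-S_{13}+S_{23}.
\]
With $\theta=\sigma/\sigma'$, we have $S_{1j}=1-2y_1/\theta(y_j)+\cdots$. The coefficient of $y_1$ thus gives $S_{23}=(\theta(y_3)-\theta(y_2))/(\theta(y_3)+\theta(y_2))$, or
\[
\frac{\sigma(y+x)-\sigma(y-x)}{\sigma(y+x)+\sigma(y-x)}=\frac{\theta(x)}{\theta(y)}.
\]
The coefficient of $x^3$ shows that $\sigma'''/\sigma'-3\sigma''/\sigma$ is a constant, say $-2a$. This means $(\sigma''/\sigma^3)'=(a/\sigma^2)'$. Hence $\sigma''=a\sigma+2b\sigma^3$ for a constant $b$, and $(\sigma')^2=1+a\sigma^2+b\sigma^4$. Comparing coefficients shows that $a,b\in\Lambda\otimes\QQ$.
\end{proof}

\section{Appendix: linear subbundles of quadric bundles}

\subsection{Proof of Lemma \ref{key}}\label{seckey}

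Write $E'=E/D$, $F'=F/D$, $V'=D^\perp/D$, $d=d(u,t)$ and $\mu=\mu(u,t)$. The formula for $\scC'$ follows from
\[
\chi(V/E;t)=d\cdot\chi(V'/E';t),\qquad \chi(F;t)=(t\ominus u)\,\chi(F';t).
\]
For the other formula we must show that the linear map
\[
\Delta(g)=\scP(g)+\scP'(g/\mu)-\scC(g/d)
\]
vanishes on $A^*(X)[[t]]$. We may assume that $X$ is affine and that $V$ is decomposed as in \eqref{split}, with $E=D\oplus E'$ and $F=D\oplus F'$. Then $Q'=Q(V')$ lies in $Q=Q(V)$.

Let $Z$ be the hyperplane section $Q\cap\PP(V'\oplus D^*)$ with its vertex $\PP(D^*)$ removed. It is the total space of the line bundle $\calO(1)\otimes D^*$ over $Q'$. It meets $\PP(E)$ transversally along $\PP(E')$, which lies in the zero section $Q'$. Restricting first to $Z$ and then using the self-intersection formula for $Q'\subset Z$, we get
\[
[\PP(E)]\big|_{Q'}=d(u,h)\,[\PP(E')].
\]
The divisor $\PP(F')\subset\PP(F)$ has class $h\ominus u$ and lies in $Q'$. Hence $\scP((t\ominus u)g)=\scP'(dg)$. By \eqref{decomp}, the formula for $\scC'$, and Lemma \ref{PC},
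\[
\Delta((t\ominus u)g)=\scP'(dg)+\scP'((\delta-d)g)-\scC'(g)=0.
\]
As $t\ominus u$ divides $g(t)-g(u)$, we conclude that $\Delta(g)=g(u)\Delta(1)$ for every $g$.

Next take $g_0=\chi(F';t)$. The class $g_0(h)$ vanishes on $\PP(F')$, so $\scP'(g_0/\mu)=0$. On $\PP(F)$ it is the class of the section $\PP(D)$. Along this section the normal bundle of $\PP(E)$ in $Q$ is $D^\vee\otimes V'/E'$. Therefore
\[
\scP(g_0)=\chi(V'/E';u)=\Res\frac{\omega(t)\,\chi(V'/E';t)}{t\ominus u}=\scC(g_0/d).
\]
Thus $\chi(F';u)\,\Delta(1)=\Delta(g_0)=0$.

It remains to cancel the first factor. Repeat the argument on $X\times\PP^m$, keeping $V',E',F'$ but replacing $D$ and $D^*$ by $D\otimes\calO_{\PP^m}(-1)$ and $D^*\otimes\calO_{\PP^m}(1)$. The resulting classes $\Delta(1)\in A^*(X)[s]/(s^{m+1})$ are compatible as $m$ varies. They define a series in $A^*(X)[[s]]$ that is annihilated by $\chi(F';u\oplus s)=\chi(F'\otimes D^\vee;s)$. This element is invertible in $A^*(X)((s))$, so the series is zero. Its constant term is the original $\Delta(1)$. \qed

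\subsection{Special classes in $K$-theory}

Set $\beta=-1$ and $y=1-t$, so that $\omega=1/y$ and $\chi(G;t)=\sum_i(-y)^i[\bigwedge^iG^\vee]$. Let $\Cl$ be the $\ZZ$-graded Clifford algebra of $q$ \cite{BiK}. It is generated by $V$ in degree $1$ and by the central line bundles $L^{\pm1}$ in degrees $\pm2$, subject to $v^2=q(v)$. For nonzero isotropic subbundles $E,F$ of ranks $e,f$, define the graded sheaf
\[
W=\Cl/(F\cdot\Cl+\Cl\cdot E).
\]
The use of graded Clifford modules to build complexes on a quadric goes back to Kapranov \cite{Kap}.

\begin{thm}\label{spinor}
The components $W_0$ and $W_1$ are vector bundles, of total rank $2^{N-e-f}$. The series
\[
\Pi=\frac{\chi(V/E;t)-([W_0^\vee]-y[W_1^\vee])\,\chi(F;t)}{1-y^2[L^\vee]}\in K(X)[[y]]
\]
is a polynomial in $y$, and in $K(X)$ we have
\[
\scP^{E,F}(g)=\Res\frac{g(t)\,\Pi}{y\,\chi(F;t)} .
\]
\end{thm}
\begin{proof}
We may assume that $X$ is affine. Choose a bilinear form $B:V\otimes V\to L$ with $B(v,v)=q(v)$ and $B(V,E)=0$. Then $\Cl$ acts on
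\[
M=\textstyle\bigwedge(V/E)\otimes\bigoplus_{i\in\ZZ}L^i ,
\]
a vector $v$ acting as exterior multiplication by $v$ plus contraction with $B(v,\cdot)$. The element $1$ is killed by $E$. The induced map $\Cl/\Cl\cdot E\to M$ is an isomorphism, since it is unitriangular on ordered monomials in a local basis of a complement of $E$.

Apply \eqref{split} to $F$. The Clifford algebra of $F\oplus F^*$ is $\operatorname{End}(\bigwedge F)\otimes\bigoplus L^i$. So there is an isomorphism of graded $\bigwedge F$-modules $M\cong\bigwedge F\otimes W$, in which $W=M/FM$ is identified with the part of $M$ killed by $F^*$. This proves the first assertion.

Let $M^+\subset M$ be the part with $i\ge0$, and let $M^\flat=\bigwedge F\otimes W_{\ge0}$. Both are stable under $F$, vanish in negative degrees, and equal $M$ in large degrees. Since $W_{k+2}=W_k\otimes L$, we have
\[
\Pi=\sum_{k\ge0}(-y)^k\bigl([(M_k^+)^\vee]-[(M_k^\flat)^\vee]\bigr),
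\]
which is a finite sum.

On $Q(V)$, the tautological vector defines a complex $M^+_0\to M_1^+(1)\to M_2^+(2)\to\cdots$. Its dual is the Koszul complex of the linear equations of $\PP(E)$, with a divided power variable adjoined for the relation $B(v,v)=q(v)=0$. This is Tate's resolution of a complete intersection contained in a hypersurface \cite[Theorem 4]{Ta}, so it resolves $\calO_{\PP(E)}$ on $Q(V)$. Its restriction to $\PP(F)$ therefore computes $[\PP(E)]|_{\PP(F)}$.

On $\PP(F)$, the analogous dual complex for $M^\flat$ is a sum of shifted and twisted Koszul complexes of the nowhere vanishing tautological vector, so it is exact. The two complexes coincide in large degrees. Truncating both by the same syzygy sheaf and subtracting Euler characteristics, we find that $[\PP(E)]|_{\PP(F)}$ is the value of $\Pi$ at $y=[\calO(-1)]=1-h$. Lemma \ref{quillen} completes the proof.
\end{proof}

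\end{document}
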